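\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[moment problem: a short proof]{A short solution of the moment problem in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghasemi, Kuhlmann and Marshall showed that the positive semidefinite linear functionals on $\R[x_j,\frac{1}{1+x_j^2}\mid j\in\Omega]$ correspond bijectively to the constructibly Radon measures on $\R^\Omega$ with finite moments. From this they obtained the theorems of Haviland, Nussbaum and Lasserre in any number of variables. Short proofs of these results are given here, for an arbitrary index set $\Omega$. They use no Positivstellensatz, no operator theory, no projective limit and no finite-dimensional moment theorem. Carleman's condition is handled by an explicit product of quadratic polynomials, without quasi-analytic functions.
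\end{abstract}

\maketitle

\section{Introduction}

The moment problem asks whether a given linear functional $L$ on a polynomial algebra is integration against a positive measure, and whether $L$ determines that measure. In finitely many variables there are two classical answers. By Haviland's theorem \cite{hav}, a measure on a closed set $Y$ exists iff $L$ is non-negative on the polynomials which are non-negative on $Y$. By Nussbaum's theorem \cite{N}, a unique measure exists if $L$ is non-negative on squares and each variable satisfies Carleman's condition. Lasserre \cite{L} showed how, under a growth condition, the support can be read off from a quadratic module on which $L$ is non-negative. See \cite{S1} for a general account.

Ghasemi, Kuhlmann and Marshall \cite{GKM} extended all three results to variables $x_j$ indexed by an arbitrary set $\Omega$. Their main theorem \cite[Proposition 3.8]{GKM}\footnote{Numbers refer to the arXiv version of \cite{GKM}.} concerns the algebra $B$ obtained by inverting the polynomials $1+x_j^2$. It says that each linear functional on $B$ which is non-negative on squares comes from exactly one constructibly Radon measure on $\R^\Omega$. Their proof uses Jacobi's representation theorem \cite{J} and the case of finitely many variables \cite{M1}, and then compares the measures attached to the finite and the countable subsets of $\Omega$. Schm\"udgen \cite{S2} derives the case of finitely many variables from his fibre theorem and assembles the resulting measures into a cylinder measure. Infusino, Kuhlmann, Kuna and Michalski \cite{IKKM} lift the finite-dimensional theorems of Haviland and Nussbaum through a projective limit. These two papers also treat more general algebras. See \cite{AJK} for the case of countably many variables.

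Each of these proofs needs a moment theorem in finitely many variables and a way of passing to the limit. The proof given here needs neither. The substitution $x_j=\tan(\theta_j/2)$ turns $\R^\Omega$ into a dense subset of a torus. For each denominator $p$, the functional $c\mapsto L(pc)$ gives a measure $\mu_p$ on this torus, and
\[
\mu_p=\frac1q\,\mu_{pq}\quad\text{for all denominators } p,q.
\]
This one identity shows both that no single coordinate is infinite with positive measure and that the unbounded elements of $B$ have the right integrals. Replacing infinite coordinates by $0$ then moves $\mu_1$ to $\R^\Omega$, whatever the cardinality of $\Omega$.

Much of the framework is borrowed. The localization and the torus come from Marshall \cite{M1}, \cite{M2} and from \cite{GKM}; see also Putinar and Vasilescu \cite{PV}. The use of Fej\'er's kernel in Proposition \ref{torus} is the classical proof of Herglotz's theorem. Comparing the measures of the functionals $L(p\,\cdot)$ is a familiar device in harmonic analysis on semigroups \cite[Chapter 4]{BCR}. Extending $L$ to $B$ by a Hahn--Banach argument is done in \cite{GKM} and \cite{S2}. Condition \eqref{n} and the way it is combined with the Cauchy--Schwarz inequality are due to Marshall \cite{M2}, \cite{M3}. What is offered here is the short route through these ideas, together with the polynomials \eqref{product}, which replace the density theorem of Berg and Christensen \cite{BC}.

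Section 2 fixes notation and lists the textbook facts that are used. Section 3 proves the main theorem, see Proposition \ref{main}, and deduces an existence criterion for functionals on polynomials, see Proposition \ref{criterion}. Section 4 proves Nussbaum's theorem, see Propositions \ref{exactly one} and \ref{Nussbaum}. Section 5 proves the theorems of Haviland and Lasserre, see Propositions \ref{hav} and \ref{support}. In Section 6 one variable is exempted from Nussbaum's hypothesis. All these results have the same generality as in \cite{GKM}. The further results of \cite{GKM}, such as those on density in Lebesgue spaces and on Radon measures for uncountable $\Omega$, are not reproved.

\section{Terminology and Notation}

Fix a set $\Omega$. Let $P=P_\Omega$ be the set of finite products of polynomials $1+x_j^2$, $j\in\Omega$, with repetitions and the empty product allowed. Put
\begin{gather*}
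A=A_\Omega:=\R[x_j\mid j\in\Omega],\qquad B=B_\Omega:=\{a/p\mid a\in A,\ p\in P\},\\
C=C_\Omega:=\R\Big[\frac1{1+x_j^2},\frac{x_j}{1+x_j^2}\;\Big|\; j\in\Omega\Big].
\end{gather*}
Elements of these algebras are regarded as functions on $\R^\Omega$. For $p\in P$, the polynomial $p-1$ is a sum of squares and $1/p\in C$. Since $x_j^k/(1+x_j^2)^\ell\in C$ for $0\le k\le\ell$, each $f\in B$ can be written as $f=pc$ with $p\in P$ and $c\in C$.

A \emph{quadratic module} of a real algebra is a subset which contains $1$ and is closed under addition and under multiplication by squares. For $S\subseteq A$ and $Y\subseteq\R^\Omega$ write
\[
X_S:=\{\alpha\in\R^\Omega\mid g(\alpha)\ge0\ \forall\, g\in S\},\qquad
\operatorname{Pos}(Y):=\{g\in A\mid g\ge0\text{ on }Y\}.
\]
A linear functional $L$ is \emph{positive semidefinite} (PSD) if $L(f^2)\ge0$ for all $f$. It then satisfies the Cauchy--Schwarz inequality $L(fg)^2\le L(f^2)L(g^2)$. Functionals are extended $\mathbb C$-linearly when necessary. If $h=h_1+\ii h_2$ with $h_1,h_2$ in the real algebra, $|h|^2$ means $h_1^2+h_2^2$.

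Let $\Sigma$ be the $\sigma$-algebra on $\R^\Omega$ generated by the coordinates $x_j$. It is also generated by $A$, by $B$, and by $C$, since $x_j$ is a quotient of two elements of $C$. Its members are the \emph{constructibly Borel} sets of \cite{GKM}. Measures are positive unless they are called signed. A measure $\nu$ on $\Sigma$ \emph{represents} a functional $L$ on $A$ or $B$ if each $f$ in the domain of $L$ is $\nu$-integrable and $L(f)=\int f\,d\nu$. It is \emph{supported by} a set $Y\in\Sigma$ if $\nu(\R^\Omega\setminus Y)=0$.

A measure on $\Sigma$ is \emph{constructibly Radon} if its pushforward to the character space of each countably generated subalgebra of $A$ (or of $B$) is Radon. Such a character space is a closed subset of a countable power of $\R$, and a finite Borel measure on a complete separable metric space is Radon \cite[Section 7.1]{Bo}. Thus \emph{every finite measure on $\Sigma$, and so every representing measure, is constructibly Radon}.

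We use three more standard facts; see \cite{Bo} for the first two and \cite[Chapter 1]{S1} for the third.
\begin{itemize}
\item[(F1)] (Stone--Weierstrass and F.~Riesz.) Let $K$ be a compact Hausdorff space and $E$ a unital algebra of continuous real functions on $K$ which separates points. A linear functional on $E$ which is non-negative on non-negative functions is integration against a unique Radon measure on $K$.
\item[(F2)] (Monotone class theorem.) Let $E$ be a unital algebra of bounded real functions on a set. A finite signed measure on the $\sigma$-algebra generated by $E$ which annihilates $E$ is zero.
\item[(F3)] (M.~Riesz.) Let $V$ be a real vector space, $W$ a subspace and $Q$ a convex cone with $V=W+Q$. A linear functional on $W$ which is non-negative on $W\cap Q$ extends to a linear functional on $V$ which is non-negative on $Q$.
\end{itemize}
Recall also that a non-negative polynomial in one real variable is a sum of squares.

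\section{Functionals on the three algebras}

Identify $\Sb:=\R\cup\{\infty\}$ with the circle $\R/2\pi\mathbb Z$ by $x=\tan(\theta/2)$. Then
\[
\frac1{1+x_j^2}=\frac{1+\cos\theta_j}2,\qquad \frac{x_j}{1+x_j^2}=\frac{\sin\theta_j}2,
\]
so $C$ is the algebra of real trigonometric polynomials on the compact torus $\Sb^\Omega$, in which $\R^\Omega$ is dense. Let $\Delta_j\subseteq\Sb^\Omega$ be the set where $x_j=\infty$, i.e., the zero set of $1/(1+x_j^2)$. An element of $B$ involves only finitely many variables, so it is defined on $\Sb^\Omega$ outside finitely many of the $\Delta_j$.

\begin{prop}\label{torus}
Each PSD linear functional $\Lambda:C\to\R$ is integration against a unique Radon measure on $\Sb^\Omega$.
\end{prop}

\begin{proof}
By (F1) it suffices to show that $\Lambda(c)\ge0$ when $c\in C$ is non-negative. Write $c=\sum_{k\in\mathbb Z^n}c_ke^{\ii k\cdot\theta}$, a finite sum in $n$ of the angles. Consider Fej\'er's kernel
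\[
F_N(\theta):=\frac1{N^n}\Big|\sum_{k\in\{1,\dots,N\}^n}e^{\ii k\cdot\theta}\Big|^2=\sum_{k\in\mathbb Z^n}w_N(k)e^{\ii k\cdot\theta},
\]
where $w_N(k)=\prod_{l=1}^n\max(0,1-|k_l|/N)$. For fixed $t\in\Sb^n$, the function $F_N(\theta-t)$ of $\theta$ is a sum of two squares in $C$. Integrating over $t$ with respect to normalized Haar measure,
\[
0\le\int c(t)\,\Lambda\big(F_N(\theta-t)\big)\,dt=\sum_kw_N(k)\,c_k\,\Lambda(e^{\ii k\cdot\theta}).
\]
The right side tends to $\Lambda(c)$ as $N\to\infty$.
\end{proof}

The next result is the main theorem of \cite{GKM}.

\begin{prop}\label{main}
Each PSD linear functional $L:B\to\R$ is represented by exactly one measure $\nu$ on $\Sigma$. The formula $L(f)=\int f\,d\nu$ therefore gives a bijection between the PSD linear functionals on $B$ and the constructibly Radon measures on $\R^\Omega$ for which all elements of $B$ are integrable.
\end{prop}

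\begin{proof}
Each $p\in P$ is a sum of squares, so $c\mapsto L(pc)$ is PSD on $C$. Let $\mu_p$ be its Radon measure on $\Sb^\Omega$. For $p,q\in P$, the measure with continuous density $1/q$ with respect to $\mu_{pq}$ is Radon, and it gives $c\in C$ the integral $L(pq\cdot c/q)=L(pc)$. By uniqueness,
\begin{equation}\label{density}
\mu_p=\frac1q\,\mu_{pq}.
\end{equation}
Taking $q=1+x_j^2$ shows that $\mu_p(\Delta_j)=0$ for all $p$ and $j$. Now let $f\in B$, say $f=pc$ with $p\in P$, $c\in C$. By \eqref{density}, $\mu_1=\frac1p\mu_p$. Since $f/p=c$ is bounded, $f$ is $\mu_1$-integrable and
\[
\int f\,d\mu_1=\int c\,d\mu_p=L(pc)=L(f).
\]

Let $\rho:\Sb^\Omega\to\R^\Omega$ replace each infinite coordinate by $0$. Each coordinate of $\rho$ is a Borel function, so $\mu_1$ has a pushforward $\nu$ on $\Sigma$. For each $f\in B$ we have $f\circ\rho=f$ outside finitely many of the null sets $\Delta_j$. Hence $\nu$ represents $L$. It is unique by (F2), applied to $C$. Conversely, a measure for which all elements of $B$ are integrable clearly defines a PSD functional.
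\end{proof}

\begin{rem}
(i) The statements about $\mu_1$ in this proof are \cite[Proposition 3.5]{GKM}.

(ii) If $\Omega$ is countable, then $\Sigma$ is the Borel $\sigma$-algebra and $\nu$ is Radon. If $\Omega$ is uncountable, one cannot simply discard $\bigcup_j\Delta_j$, and this is the reason for using $\rho$. A familiar example, of the kind asked for in \cite[Remark 3.7]{GKM}, is the product $\nu$ of standard Gaussian measures. A compact subset of $\R^\Omega$ lies in a box $\prod_j[-n_j,n_j]$ with $n_j\in\mathbb N$. Infinitely many $n_j$ coincide, so the box lies in a $\nu$-null set of $\Sigma$. Thus no Radon measure on $\R^\Omega$ restricts to $\nu$.
\end{rem}

All later existence and support statements come from the following criterion.

\begin{prop}\label{criterion}
Suppose $T$ is a quadratic module of $A$ such that, for each $j\in\Omega$,
\begin{equation}\label{cancel}
f\in A,\ (1+x_j^2)f\in T\ \Rightarrow\ f\in T.
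\end{equation}
Suppose $L:A\to\R$ is linear and $L(T)\subseteq[0,\infty)$. Then $L$ has a representing measure $\nu$ such that each $g\in T$ is non-negative $\nu$-almost everywhere.
\end{prop}

\begin{proof}
The set $Q:=\{g/p^2\mid g\in T,\ p\in P\}$ is a quadratic module of $B$, and $Q\cap A=T$ by \eqref{cancel}. For $a\in A$ and $p\in P$,
\[
\frac ap=-\frac{a^2+1}2+\frac{(ap+1)^2+(p^2-1)}{2p^2}\in A+Q.
\]
By (F3), $L$ extends to a linear functional on $B$ which is non-negative on $Q$. The extension is PSD, so it has a representing measure $\nu$ by Proposition \ref{main}.

For $g\in T$, the functional $f\mapsto L(gf)$ is also PSD on $B$, so it has a representing measure $\nu_g$. The signed measure $g\nu-\nu_g$ annihilates $C$. By (F2), $g\nu=\nu_g$ is a positive measure, so $g\ge0$ $\nu$-almost everywhere.
\end{proof}

\section{Nussbaum's theorem}

For a PSD linear functional $L:A\to\R$ and an index $j\in\Omega$, Marshall's condition reads
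\begin{equation}\label{n}
\exists\ q_k\in A\otimes\mathbb C\ \text{ such that }\ \lim_{k\to\infty}L(e_k^2)=0,\ \text{ where } e_k:=1-(1+x_j^2)|q_k|^2.
\end{equation}
Carleman's condition, with the convention $1/0=\infty$, reads
\begin{equation}\label{carleman}
\sum_{k=1}^\infty L(x_j^{2k})^{-1/(2k)}=\infty.
\end{equation}
The first assertion below is \cite[Proposition 4.6]{GKM}.

\begin{prop}\label{exactly one}
Suppose $L:A\to\R$ is linear and PSD and \eqref{n} holds for each $j\in\Omega$. Then $L$ has exactly one representing measure $\nu$. If $g\in A$ and $L(gh^2)\ge0$ for all $h\in A$, then $g\ge0$ $\nu$-almost everywhere.
\end{prop}

\begin{proof}
The set $T:=\{g\in A\mid L(gh^2)\ge0\ \forall\,h\in A\}$ is a quadratic module on which $L$ is non-negative. If $(1+x_j^2)f\in T$ and $h\in A$, then
\[
L(fh^2)-L(fh^2e_k)=L\big((1+x_j^2)f\,|hq_k|^2\big)\ge0,
\]
and $L(fh^2e_k)\to0$ by Cauchy--Schwarz. So $T$ satisfies \eqref{cancel}, and Proposition \ref{criterion} gives everything except uniqueness.

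Let $\nu$ be any representing measure. Since $|a/p|\le|a|$, all elements of $B$ are $\nu$-integrable. For $f\in B$, Cauchy--Schwarz gives $\int fe_k/(1+x_j^2)\,d\nu\to0$, that is,
\[
\int\frac f{1+x_j^2}\,d\nu=\lim_{k\to\infty}\int f\,|q_k|^2\,d\nu.
\]
By induction on the number of factors of $p$, it follows that $L$ determines $\int a/p\,d\nu$ for all $a\in A$ and $p\in P$. By Proposition \ref{main}, $L$ determines $\nu$.
\end{proof}

It remains to pass from \eqref{carleman} to \eqref{n}. In \cite{M3} and \cite{GKM} this step rests on the theorem of \cite{BC} that polynomials are dense in Lebesgue spaces under Carleman's condition. Such theorems are usually proved with quasi-analytic functions; see \cite{dJ}, and \cite{KW} for a quantitative version. Here the required polynomials are written down. We need only Carleman's inequality\footnote{The inequality of the arithmetic and geometric means and $k!\ge((k+1)/e)^k$ give $(a_1\cdots a_k)^{1/k}\le\frac e{k(k+1)}\sum_{l\le k}la_l$. Now sum over $k$.}
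\[
\sum_{k\ge1}(a_1\cdots a_k)^{1/k}\le e\sum_{k\ge1}a_k\qquad(a_k>0).
\]

\begin{prop}\label{explicit}
Suppose $L:A\to\R$ is linear and PSD and $j\in\Omega$. Then \eqref{carleman} implies \eqref{n}.
\end{prop}

\begin{proof}
Write $x=x_j$ and $m_k=L(x^{2k})$. Non-negative elements of $\R[x]$ are sums of squares, so $L$ preserves pointwise inequalities in $\R[x]$. As in \cite[Lemma 0.2]{M3}, it suffices to find $s_n\in\mathbb C[x]$ with
\[
s_n(\ii)=1\quad\text{and}\quad L(|s_n|^4)\to0.
\]
Indeed, $q_n:=(1-s_n)/(x-\ii)$ is then a polynomial, $e_n=1-|1-s_n|^2$ satisfies $e_n^2\le8|s_n|^2+2|s_n|^4$ on $\R$, and $L(|s_n|^2)^2\le m_0L(|s_n|^4)$.

If some $m_k$ is zero, then $L(x^{4k})^2\le m_km_{3k}=0$ and $s_n=(x/\ii)^k$ will do. Otherwise put $r_k:=\sqrt{m_k/m_{k-1}}$ for $k\ge1$. This sequence is non-decreasing by Cauchy--Schwarz. Since $(r_1\cdots r_k)^{-1/k}=(m_0/m_k)^{1/(2k)}$, condition \eqref{carleman} and Carleman's inequality give $\sum1/r_k=\infty$. By monotonicity, the numbers $R_k:=2r_{4k}$ also satisfy $\sum1/R_k=\infty$. Define
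\begin{equation}\label{product}
S_n(x):=\prod_{k=1}^n\Big(1-\frac{\ii x}{R_k}-\frac{x^2}{R_k^2}\Big).
\end{equation}
For real $t$ we have $|1-\ii t-t^2|^2=1-t^2+t^4\le\max(1,t^4)$. So, for real $x$,
\[
|S_n(x)|^4\le\prod_{k=1}^n\max\Big(1,\frac{x^8}{R_k^8}\Big)\le\sum_{l=0}^n\frac{x^{8l}}{(R_1\cdots R_l)^8}.
\]
The second inequality holds because $(R_k)$ is non-decreasing, so that the product equals one of the terms of the sum. Moreover,
\[
L(x^{8l})=m_0(r_1r_2\cdots r_{4l})^2\le m_0(r_4r_8\cdots r_{4l})^8=2^{-8l}m_0(R_1\cdots R_l)^8.
\]
Hence $L(|S_n|^4)\le2m_0$ for all $n$. On the other hand,
\[
S_n(\ii)=\prod_{k=1}^n\Big(1+\frac1{R_k}+\frac1{R_k^2}\Big)\ge\sum_{k=1}^n\frac1{R_k}\longrightarrow\infty.
\]
Take $s_n:=S_n/S_n(\ii)$.
\end{proof}

\begin{rem}
The polynomial $1-\ii t-t^2$ is known in numerical analysis as the amplification factor of Matsuno's time-stepping scheme \cite{Ma}, and the bound by $1$ for $|t|\le1$ is the stability of that scheme. We know of no earlier use of it in the moment problem.
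\end{rem}

Propositions \ref{exactly one} and \ref{explicit} together give \cite[Proposition 4.8]{GKM}:

\begin{prop}\label{Nussbaum}
A PSD linear functional $L:A\to\R$ which satisfies \eqref{carleman} for each $j\in\Omega$ is represented by exactly one constructibly Radon measure on $\R^\Omega$.
\end{prop}

\section{The support of the measure}

The two results of this section are \cite[Propositions 5.1 and 5.2]{GKM}. The first concerns the sets $X_S$ with $S\subseteq A$ countable. These are exactly the inverse images of closed subsets of the spaces $\R^I$, with $I\subseteq\Omega$ countable. Indeed, an open subset of such an $\R^I$ is a countable union of sets $\{\sum_{j\in J}(x_j-a_j)^2<r\}$ with $J$ finite and $a_j,r$ rational. In particular, every closed set qualifies when $\Omega$ is countable.

\begin{prop}\label{hav}
Suppose $Y=X_S$ with $S\subseteq A$ countable, and $L:A\to\R$ is linear with $L(\operatorname{Pos}(Y))\subseteq[0,\infty)$. Then $L$ is represented by a constructibly Radon measure supported by $Y$.
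\end{prop}

\begin{proof}
The quadratic module $\operatorname{Pos}(Y)$ satisfies \eqref{cancel} and contains $S$. For the measure given by Proposition \ref{criterion}, the complement of $Y$ is the union of the countably many null sets $\{g<0\}$, $g\in S$.
\end{proof}

\begin{prop}\label{support}
Suppose $L:A\to\R$ is linear and PSD and \eqref{n} holds for each $j\in\Omega$. Let $M$ be the quadratic module of $A$ generated by a subset $S$ of $A_I$, where $I\subseteq\Omega$ is countable. If $L(M)\subseteq[0,\infty)$, then the representing measure of $L$ is supported by $X_M$.
\end{prop}

\begin{proof}
The complement of $X_M=X_S$ is the union of the sets $\{g<0\}$, $g\in S$. Each of them is null by Proposition \ref{exactly one}. They are inverse images of open subsets of the second countable space $\R^I$, so countably many of them have the same union.
\end{proof}

\section{The cylinder case}

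For existence alone, one variable may be left unrestricted. With Proposition \ref{exactly one}, the following result gives \cite[Propositions 6.3 and 6.4]{GKM}.

\begin{prop}\label{cylinder}
Fix $j_0\in\Omega$. Suppose $L:A\to\R$ is linear and PSD, and \eqref{n} or \eqref{carleman} holds for each $j\ne j_0$. Then $L$ is represented by a constructibly Radon measure.
\end{prop}

\begin{proof}
Put $y=x_{j_0}$ and $\Omega'=\Omega\setminus\{j_0\}$. By Proposition \ref{explicit}, condition \eqref{n} holds for each $j\in\Omega'$. So the quadratic module $T$ in the proof of Proposition \ref{exactly one} satisfies \eqref{cancel} for these $j$. The first paragraph of the proof of Proposition \ref{criterion}, with denominators taken from $P_{\Omega'}$, extends $L$ to a PSD functional on $B_{\Omega'}[y]$.

Let $f\in A$ be non-negative on $\R^\Omega$. Write $f=pc$ with $p\in P_{\Omega'}$ and
\[
c=c(\theta,y)=\sum_{k\in\mathbb Z^n}c_k(y)e^{\ii k\cdot\theta}\in C_{\Omega'}[y].
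\]
By continuity, $c\ge0$ on $\Sb^n\times\R$. For each $t\in\Sb^n$, the polynomial $c(t,y)$ is therefore a sum of squares in $\R[y]$, and $p\,c(t,y)F_N(\theta-t)$ is a sum of squares in $B_{\Omega'}[y]$. As in Proposition \ref{torus},
\[
0\le\int L\big(p\,c(t,y)F_N(\theta-t)\big)\,dt=\sum_kw_N(k)\,L\big(p\,c_k(y)e^{\ii k\cdot\theta}\big)\longrightarrow L(f).
\]
Thus $L(f)\ge0$, and Proposition \ref{hav} applies with $Y=\R^\Omega$.
\end{proof}

\end{document}
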